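\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}

\begin{document}
\title[Separating Noether number: a short proof]{A short proof of the formula for the separating Noether number of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The separating Noether number $\bsep(G)$ is the degree up to which one needs polynomial invariants in order to distinguish the orbits in all complex representations of a finite group $G$. We give a short, self-contained computation of $\bsep(G)$ for every finite abelian group. It proves the main theorem of Schefler, Zhao, and Zhong in the stronger form due to Huang, with no hypothesis on the Davenport constant and with the exact value in even rank. The proof removes one prime factor at a time from the exponent of $G$, and its main tools are linear algebra over prime fields and the pigeonhole principle.
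\end{abstract}

\maketitle

\section{Introduction}

Consider a finite group $G$ acting linearly on a complex vector space $V$ of finite dimension. The polynomial functions on $V$ that are constant on the orbits form a graded algebra $\C[V]^G$, and Noether \cite{No} proved that its elements of degree at most $|G|$ suffice to generate it. The least degree bound that works for all $V$ at once is the Noether number $\beta(G)$.

For abelian groups, finding $\beta(G)$ is a zero-sum problem: by \cite{Schmid}, it equals the Davenport constant $\mathsf D(G)$, the greatest number of terms in a minimal zero-sum sequence over $G$. If
\[
G=C_{n_1}\oplus\ldots\oplus C_{n_r}\quad\text{with}\quad 1<n_1\mid\ldots\mid n_r\,,
\]
then $\mathsf D(G)$ is at least $\mathsf D^*(G)=1+\sum_{i=1}^r(n_i-1)$. The two numbers agree for $p$-groups and for $r\le 2$, but they differ in general (see \cite{GG,GS}).

One may ask less of a set of invariants than to generate $\C[V]^G$. It is called separating if any two distinct orbits are distinguished by the values of one of its members. Following Kohls and Kraft \cite{KK}, the \textbf{separating Noether number} $\bsep(G)$ is the least $d\ge 1$ such that, for each $V$, the invariants of degree at most $d$ are separating. For abelian $G$, Domokos \cite{Do} described $\bsep(G)$ in terms of zero-sum sequences, and Schefler computed it in rank two \cite{Sc1} and for the groups $C_n^r$ \cite{Sc2}. Put $s=\lfloor\frac{r+1}{2}\rfloor$. Assuming $\mathsf D(n_sG)=\mathsf D^*(n_sG)$, Schefler, Zhao, and Zhong \cite[Theorem 1.1]{SZZ1} found $\bsep(G)$ for odd $r$ and bounded it from above for even $r$. They later settled rank four \cite{SZZ2}. Finally, Huang \cite[Theorem 1.3]{Hu} removed the assumption and obtained the exact value in all ranks.

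The purpose of this paper is to give a simpler proof of these formulas. We prove the most general one, that of Huang.

\begin{theorem}\label{main}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$, where $r\ge1$ and $1<n_1\mid\ldots\mid n_r$. Put $s=\lfloor\frac{r+1}{2}\rfloor$, and let $p_1$ be the least prime dividing $n_1$. Then
\[
\bsep(G)=\begin{cases}
n_s+n_{s+1}+\ldots+n_r,&\text{if }r=2s-1,\\
\frac{n_s}{p_1}+n_{s+1}+\ldots+n_r,&\text{if }r=2s.
\end{cases}
\]
\end{theorem}

In particular, we recover the main theorem of \cite{SZZ1}, whether or not $\mathsf D(n_sG)=\mathsf D^*(n_sG)$ holds.

\begin{corollary}\label{co}
In the setting of Theorem \ref{main}, let $p$ be the least prime dividing $n_s$. Then $\bsep(G)=n_s+\ldots+n_r$ for odd $r$, and $\bsep(G)\le\frac{n_s}{p}+n_{s+1}+\ldots+n_r$ for even $r$.
\end{corollary}

The proofs in \cite{SZZ1,Hu} divide the multiplicities of an extremal zero-sum sequence by $n_s$, and then have to control several auxiliary sequences over $n_sG$. For this, \cite{SZZ1} uses the hypothesis on $\mathsf D(n_sG)$, while \cite{Hu} uses the theorem of Klopsch and Lev \cite{KL} on positive diameters. Both also rely on two results of \cite{Do}: the bound $\mathsf D^*$ for the length of separating atoms, and the reduction to $r+1$ group elements. In even rank, Huang further passes through a preliminary bound with $n_s/2$ in place of $n_s/p_1$ and an estimate for $\bsep(n_1G)$.

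None of these results is assumed here. Two devices take their place. First, we divide by $a=n_r/\ell$ for a prime $\ell$, instead of by $n_s$. Then $aG$ is a vector space, so it is enough to choose a basis, and induction leads to the case $n_s=n_r$ regardless of the parity of $r$. Second, in that case we study a sublattice of prime index $q$ instead of an extremal sequence. A dimension count modulo $q$ then shows at once that $r+1$ group elements suffice, and that $q\mid n_1$ if all of them are needed.

Several other ideas are borrowed, although we prove everything we use. Lemma \ref{criterion} is a form of the criterion of Domokos \cite[Theorem 2.1]{Do}. Lemma \ref{lowerbound} is due to Schefler \cite[Lemmas 5.2 and 5.5]{Sc2}, and our example is a minor variant of his. Lemma \ref{upperbound} refines the upper bound in \cite[Theorem 1.2]{Sc2}. Its proof uses the complementary vector of \cite[Lemma 3.1]{Sc2}, a one-prime version of the support bound of \cite{DS,Do}, and a pigeonhole step akin to the last step in \cite{SZZ1}. The idea of adjusting multiplicities by multiples of a fixed integer comes from \cite{SZZ1,Hu}.

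\medskip
Section 2 translates the problem into one about lattices and establishes a lower and an upper bound. Section 3 closes the gap between them by induction.

\section{Preliminaries}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]=\{x\in\Z\colon a\le x\le b\}$. The cyclic group of order $n$ is $C_n$. For a finite abelian group $H$ and $a\in\N$, put $H[a]=\{h\in H\colon ah=0\}$. We have
\begin{equation}\label{iso}
H/aH\cong H[a]\,,
\end{equation}
since this holds for cyclic groups and is preserved by direct sums.

Let $e_1,\ldots,e_k$ be the standard basis of $\Z^k$. For $I\subset[1,k]$, the subgroup generated by $\{e_i\colon i\in I\}$ is denoted by $\Z^I$. The \emph{length} of $x\in\Z^k$ is $|x|=x_1+\ldots+x_k$. No absolute values are taken, so the length is additive.

A \textbf{relation lattice} over a finite abelian group $G$ is the kernel $L$ of a homomorphism $\sigma\colon\Z^k\to G$, where $k\in\N$. The elements $\sigma(e_i)$ need not be distinct and need not generate $G$. For $d\in\N$, we consider the subgroup
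\[
L_d=\big\langle x\in L\cap\N_0^k\colon |x|\le d\big\rangle\subset L\,.
\]
Its generators encode the zero-sum sequences of at most $d$ terms formed from $\sigma(e_1),\ldots,\sigma(e_k)$.

\begin{lemma}\label{criterion}
Let $G$ be a finite abelian group and $d\in\N$. Then $\bsep(G)\le d$ if and only if $L_d=L$ for every relation lattice $L$ over $G$.
\end{lemma}

\begin{proof}
We may use relation lattices over the character group $\widehat G\cong G$. Characters $\chi_1,\ldots,\chi_k$ define a module $V=\C^k$, with $gv=(\chi_i(g)v_i)_i$, and a lattice $L=\{x\in\Z^k\colon\prod_i\chi_i^{x_i}=1\}$. All nonzero modules (up to isomorphism) and all relation lattices arise in this way. The invariants of degree at most $d$ are spanned by the monomials $v^x=\prod_iv_i^{x_i}$ with $x\in L\cap\N_0^k$ and $|x|\le d$. Write $v\sim w$ if all these monomials agree at $v$ and $w$.

For $v,w\in(\C^\times)^k$, put $\psi(x)=w^x/v^x$. This is a homomorphism $\Z^k\to\C^\times$, and every such homomorphism occurs. Clearly $v\sim w$ if and only if $\psi$ is trivial on $L_d$. Also, $w\in Gv$ if and only if $\psi$ is trivial on $L$, because the characters of $\Z^k/L\cong\langle\chi_1,\ldots,\chi_k\rangle$ are exactly the evaluations at elements of $G$. Since the homomorphisms $\Z^k/L_d\to\C^\times$ separate points, we conclude that $L_d=L$ if and only if $v\sim w$ implies $w\in Gv$ for all $v,w\in(\C^\times)^k$. This proves the ``only if'' part.

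Conversely, suppose that $L_d=L$ for all relation lattices. The lattice $\exp(G)\Z\subset\Z$ shows that $d\ge\exp(G)$. So if $v,w\in V$ and $v\sim w$, then $v_i^{\exp(G)}=w_i^{\exp(G)}$ for all $i$, and thus $v$ and $w$ vanish in the same coordinates. Unless $v=w=0$, we delete these coordinates and obtain $w\in Gv$ from the preceding paragraph.
\end{proof}

From now on, $G$, $r$, $s$, and $p_1$ are as in Theorem \ref{main}, and $\mathsf b(G)$ denotes the right-hand side of the formula stated there.

\begin{lemma}\label{lowerbound}
We have $\bsep(G)\ge\mathsf b(G)$.
\end{lemma}

\begin{proof}
Name the coordinates of $\Z^{r+1}$ as $x_1,y_1,\ldots,x_s,y_s$, followed by $z$ if $r$ is even. Define $L\subset\Z^{r+1}$ by the congruences
\begin{align*}
x_i+y_i&\equiv0\pmod{n_{r+1-i}}&&\text{for }i\in[1,s],\\
x_i&\equiv x_s\pmod{n_i}&&\text{for }i\in[1,s-1],\\
z&\equiv\tfrac{n_s}{p_1}\,x_s\pmod{n_s}&&\text{if $r$ is even.}
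\end{align*}
There is exactly one congruence for each summand $C_{n_j}$, so $L$ is a relation lattice over $G$. It contains the vector with all $x_i=1$, all $y_i=-1$, and (for even $r$) $z=n_s/p_1$. By Lemma \ref{criterion}, it must therefore contain a nonnegative vector of length at most $\bsep(G)$ with $p_1\nmid x_s$.

For this vector, no $x_i$ is divisible by $p_1$. Hence $x_i+y_i$ is positive, and so $x_i+y_i\ge n_{r+1-i}$ for each $i\in[1,s]$. If $r$ is even, then $z$ is divisible by $n_s/p_1$ but not by $n_s$, so $z\ge n_s/p_1$. Adding these inequalities, we see that the length is at least $\mathsf b(G)$.
\end{proof}

\begin{lemma}\label{upperbound}
With $n=n_r$, we have
\[
\bsep(G)\le\begin{cases}
sn,&\text{if }r=2s-1,\\
sn+\frac{n}{p_1},&\text{if }r=2s.
\end{cases}
\]
\end{lemma}

\begin{proof}
Call the right-hand side $d$, and let $L\subset\Z^k$ be a relation lattice over $G$. Since $d\ge n$, we have $n\Z^k\subset L_d$. By Lemma \ref{criterion}, it suffices to derive a contradiction from $L_d\ne L$. In that case there is a subgroup $N$ of some prime index $q$ in $L$ with $L_d\subset N$.

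The finite group $E=\Z^k/N$ maps to $G$ with kernel $L/N$ of order $q$. By \eqref{iso}, it follows that $|E/qE|=|E[q]|\le q\,|G[q]|$. Choose $I\subset[1,k]$ such that the images of the $e_i$, $i\in I$, form a basis of the $\mathbb F_q$-space $E/qE$. As the dimension of $G[q]$ is the number of indices $j$ with $q\mid n_j$, we get
\begin{equation}\label{support}
|I|\le r+1,\quad\text{and equality implies } q\mid n_1\,.
\end{equation}
By the choice of $I$, multiplication by $q$ is surjective on the finite group $\Z^k/(N+\Z^I)$, and hence injective. Since $qL\subset N$, this gives $L\subset N+\Z^I$. So each of the $q$ cosets of $N$ in $L$ has a representative in $\Z^I$.

View the lengths of these $q$ representatives as points on the circle $\mathbb R/n\Z$. Two of them are at distance at most $n/q$. Subtract the corresponding representatives in the appropriate order, and reduce all coordinates modulo $n$. Because $n\Z^k\subset N$, this produces a vector $x\in L\setminus N$, supported on $I$ and with coordinates in $[0,n-1]$, such that
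\begin{equation}\label{residue}
|x|\equiv c\pmod n\quad\text{for an integer $c$ with }0\le c\le n/q\,.
\end{equation}
The vector $y=n\sum_{i\in I}e_i-x$ is also nonnegative and lies in $L\setminus N$. As $L_d\subset N$, both $|x|$ and $|y|$ exceed $d$, whence
\[
n|I|=|x|+|y|>2d\ge2sn\,.
\]
Thus $2s<|I|\le r+1\le2s+1$. This forces $r=2s$ and $|I|=r+1$, so $q\ge p_1$ by \eqref{support}. Now $|x|>d=sn+n/p_1\ge sn+c$, and \eqref{residue} yields $|x|\ge(s+1)n$. But then $|y|=(2s+1)n-|x|\le sn$, which contradicts $|y|>d$.
\end{proof}

\section{Proof of the main theorem and its corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=\mathsf b(G)$. By Lemma \ref{lowerbound}, only $\bsep(G)\le d$ remains to be shown, and we use induction on $|G|$. If $n_s=n_r$, this is Lemma \ref{upperbound}.

Suppose that $n_s<n_r$, and let $t\in[s,r-1]$ be the largest index with $n_t<n_r$. Choose a prime $\ell$ dividing $n_r/n_t$ and put $a=n_r/\ell$. Then $n_t\mid a$, so
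\[
G[a]\cong C_{n_1}\oplus\ldots\oplus C_{n_t}\oplus C_a^{\,r-t}\qquad\text{and}\qquad aG\cong C_\ell^{\,r-t}\,.
\]
Thus $G[a]$ is a smaller group with the same rank $r$ and the same $n_1,\ldots,n_s$, and
\begin{equation}\label{step}
d=\mathsf b(G[a])+(r-t)(\ell-1)a\,.
\end{equation}

Let $\sigma\colon\Z^k\to G$ be a homomorphism with kernel $L$ and image $H$. By Lemma \ref{criterion}, we have to prove that $L=L_d$. The elements $\sigma(ae_i)$ span the $\mathbb F_\ell$-subspace $aH$ of $aG$. Choose $I\subset[1,k]$ such that those with $i\in I$ form a basis of $aH$. Then $|I|\le r-t$, and linear independence gives
\begin{equation}\label{kernel}
L\cap a\Z^I=a\ell\,\Z^I=n_r\Z^I\subset L_d\,,
\end{equation}
where the inclusion holds because $n_r\le d$.

The group $L'=\sigma^{-1}(aH)$ contains $L$. It is the kernel of the map
\[
\Z^k\longrightarrow H/aH\cong H[a]\subset G[a]\,,
\]
so it is a relation lattice over $G[a]$. By the induction hypothesis and Lemma \ref{criterion}, it is generated by nonnegative vectors $x$ with $|x|\le\mathsf b(G[a])$. For such an $x$, expand $-\sigma(x)\in aH$ in our basis:
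\[
-\sigma(x)=\sum_{i\in I}u_i\,\sigma(ae_i)\quad\text{with }u_i\in[0,\ell-1]\,.
\]
Then $x+a\sum_{i\in I}u_ie_i$ is a nonnegative vector of $L$, and its length is at most $d$ by \eqref{step}. Hence $x\in L_d+a\Z^I$. We have shown that $L\subset L'\subset L_d+a\Z^I$, and with \eqref{kernel} we conclude that
\[
L=L_d+(L\cap a\Z^I)=L_d\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{co}]
The prime $p_1$ divides $n_s$, so $p\le p_1$ and $n_s/p_1\le n_s/p$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
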